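# Pinching non-archimedean analytic spaces along proper morphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Temkin proved that a diagram $X\hookleftarrow Y\to Y'$ of Hausdorff Berkovich spaces has a pushout when $Y\hookrightarrow X$ is a closed immersion and $Y\to Y'$ is finite. We replace "finite" by "proper" and give a necessary and sufficient condition for the resulting contraction to exist. For Hausdorff spaces the condition involves only the formal neighbourhood of $Y$. This is a non-archimedean counterpart of the contraction theorems of Artin and Bingener. It implies Temkin's existence theorem and non-archimedean versions of the criteria of Grauert, Artin–Fujiki and Fujiki–Nakano. The main tool is an approximation theorem for formal functions.

## 1. Introduction

Let $k$ be a complete non-archimedean field, possibly trivially valued. Spaces are $k$-analytic in the sense of [B2]. They are not assumed good, strict, reduced or Hausdorff. Sheaves are taken in the G-topology, and $\mathbb D(r)$ is the closed polydisc of polyradius $r$.

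A **datum** $(X,Y,h)$ consists of a space $X$, a closed subspace $Y$ with ideal sheaf $I$, and a proper morphism $h:Y\to Y'$. A **contraction** of the datum is a proper morphism $f:X\to X'$ together with a closed immersion $Y'\hookrightarrow X'$ such that:

* **(C1)** $f|_Y=h$, $f^{-1}(Y')=Y$ as sets, and $f:X\setminus Y\to X'\setminus Y'$ is an isomorphism.
* **(C2)** $\mathcal O_{X'}=f_*\mathcal O_X\times_{h_*\mathcal O_Y}\mathcal O_{Y'}$. Equivalently, the ideal $I'$ of $Y'$ maps isomorphically onto $f_*I$.

### Previous results

Temkin [T2, §3.4] proved that if $h$ is *finite* and the spaces are Hausdorff, then a contraction exists and is the pushout $X\sqcup_YY'$. The conjectures on Liu algebras in that paper were later treated by Biesbrouck [Bie].

For algebraic spaces and proper $h$, Artin [Ar] proved that a contraction exists if it exists formally. Bingener [Bin] proved the complex analytic version, after the criteria of Grauert [Gr], Fujiki–Nakano [FN] and Fujiki [Fu].

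In non-archimedean geometry, algebraic contractions can be analytified [CT]. For data that are not algebraic and have fibres of positive dimension, the only results I know concern curves on surfaces. In particular Mitsui [Mi], extending work of Ueno, blows down exceptional curves of the first kind.

### New results

Let $Y_n\subset X$ be defined by $I^n$. An analytic domain $V\subset Y$ determines analytic domains $V_n\subset Y_n$. The elements of
$$\widehat{\mathcal O}(V)=\varprojlim \mathcal O(V_n)$$
are the **formal functions** along $V$. For an affinoid domain $V'\subset Y'$, put $V=h^{-1}(V')$ and consider two conditions.

* **(L)** Every function on $V$ pulled back from $V'$ extends to a formal function.
* **(M)** There are $e\ge1$ and $s_1,\dots,s_m\in\widehat{\mathcal O}(V)$, with zero image in $\mathcal O(V)$, such that along $V$
$$I^e\subset(s_1,\dots,s_m)+I^{e+1},\qquad I^e\Omega_X\subset\sum_j\mathcal O_X\,ds_j+I^{e+1}\Omega_X .$$

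These inclusions are read on $V_{e+1}$, and they depend only on the $s_j$ modulo $I^{e+2}$. Condition (M) says that the formal map $s$ vanishes only on $Y$ and is unramified away from $Y$. Both conditions are modelled on Artin's. We also need a separation condition, which is automatic when $X$ is Hausdorff.

* **(H)** Every fibre of $h$ has a Hausdorff neighbourhood in $X$.

**Theorem A.** *A datum has a contraction if and only if (H) holds and $Y'$ is G-covered by affinoid domains satisfying (L) and (M).*

*A contraction $X'$ is the pushout $X\sqcup_YY'$, both in $k$-analytic spaces and in topological spaces. A subset of $X'$ is an analytic domain if and only if its preimages in $X$ and $Y'$ are analytic domains. If $X$ and $Y'$ are Hausdorff, so is $X'$.*

Condition (M) can be replaced by negativity of the normal cone. Let $E=\operatorname{Proj}_Y\bigoplus_{n\ge0} I^n/I^{n+1}$, and let $E_V$ be its part over $V$.

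* **(N)** Some positive power of $\mathcal O_E(1)|_{E_V}$ is generated by sections that define a finite morphism $E_V\to V'\times\mathbb P^N$.

If $Y$ is a Cartier divisor, (N) says that $I/I^2$ is ample over $V'$.

**Theorem B.** *If (H) holds and $Y'$ is G-covered by affinoid domains satisfying (L) and (N), then a contraction exists.*

**Corollary C.** *In (b)–(d), assume that $X$ is Hausdorff.*

(a) *If $h$ is finite, a contraction exists if and only if (H) holds. In that case $f$ is finite and $Y=X\times_{X'}Y'$.*

(b) *If (N) holds G-locally on $Y'$ and $R^1h_*(I^n/I^{n+1})=0$ for all $n\ge1$, then a contraction exists.*

(c) *If $Y$ is proper over $k$ and $\mathcal O_E(1)$ is ample, then $Y$ can be contracted to a point.*

(d) *Suppose that $Y$ is an effective Cartier divisor and that, G-locally on $Y'$, one has $Y=Y'\times\mathbb P^{m-1}$ and $I/I^2=\mathcal O(1)$. Then a contraction exists, $Y'\hookrightarrow X'$ is a regular immersion of codimension $m$, and $f$ is the blow-up of $X'$ along $Y'$.*

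Part (a) contains Temkin's existence theorem, which our proof does not use, and gives the exact separation hypothesis.

The analytic core of the paper is the following theorem. It assumes neither negativity nor any vanishing of cohomology, so it also applies to formal fibrations. Compare Ueda's theorem [Ue] for curves in complex surfaces.

**Theorem D.** *Let $X$ be Hausdorff and let $Y\subset X$ be a closed subspace with ideal $I$. Suppose that $b_1,\dots,b_l,s_1,\dots,s_m\in\widehat{\mathcal O}(Y)$ satisfy:*

(i) *$b|_Y$ defines a proper morphism $Y\to\mathbb D(r)$;*

(ii) *$s|_Y=0$, and $I^e\subset(s)+I^{e+1}$ for some $e\geq 1$.*

*Then the following hold.*

1. *There is a compact analytic neighbourhood $W$ of $Y$ such that, for every $a\in\widehat{\mathcal O}(Y)$ and every $n$, some $a'\in\mathcal O(W)$ satisfies $a'\equiv a \bmod I^n$.*
2. *For every $n$ there are a compact analytic neighbourhood $U$ of $Y$, a number $\varepsilon>0$ and a proper morphism*
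$$g=(b',s'):U\to\mathbb D(r)\times\mathbb D^m(\varepsilon)$$
*such that $(b',s')\equiv(b,s)\bmod I^n$ and $\{s'=0\}=Y$ as sets.*

## 2. Standard facts

We use the following results.

**(F1) Germs** ([T1, §§4–5], [D, §3.4]). Let $Y\subset X$ be a closed subspace and $y\in Y$. The germs $(X,y)$ and $(Y,y)$ have the same reduction. Hence $X$ is good at $y$ if $Y$ is, and $W\mapsto W\cap Y$ is a bijection between germs of analytic domains containing $y$ in $X$ and in $Y$.

In particular, an analytic domain of $X$ that contains a neighbourhood of $y$ in $Y$ is a neighbourhood of $y$ in $X$. If $X$ is Hausdorff, every compact analytic domain of $Y$ is the trace of a compact analytic domain of $X$: lift it near each of its points and take a finite union. This use of germs comes from [T2].

**(F2) Properness** ([B2, §§1.4–1.5], [T1, §5]). Proper means separated, topologically proper and boundaryless. Properness is G-local on the target and is stable under composition and base change. If $g\circ f$ is proper and $g$ is separated, then $f$ is proper.

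A space proper over an affinoid is good, and a good Hausdorff space is separated. Relative interiors are open. For morphisms of good spaces $Z\xrightarrow{\psi}Y\to X$,
$$\operatorname{Int}(Z/X)=\operatorname{Int}(Z/Y)\cap\psi^{-1}\operatorname{Int}(Y/X).$$

**(F3) Coherence** ([Ki], [B1, §3.3], [P, Annexe A]). Higher direct images of coherent sheaves under a proper morphism are coherent. Over an affinoid base they correspond to the cohomology modules, which are finite. GAGA holds for proper schemes over an affinoid algebra.

**(F4) Finite morphisms** ([B1, §3.3], [B2, §3.1], [D, §5.1]). If a fibre of a proper morphism $g:U\to P$ is empty or zero-dimensional, then $g$ is finite over a neighbourhood of the corresponding point of $P$. This applies when $\Omega_{U/P}$ vanishes along the fibre.

**(F5) Affinoid algebras** ([B1, §§2.1–2.2], [B2, §2.6]). Affinoid algebras are noetherian, and submodules of finite Banach modules are closed. A finite algebra over an affinoid algebra $A$ is affinoid, and $A$-homomorphisms from it to Banach $A$-algebras are bounded. Morphisms to $\mathbb D(r)$ correspond to tuples of functions with $|b_i|\le r_i$ everywhere. Restriction to affinoid domains and analytification are flat.

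**(F6) Gluing** ([B2, §1.3]). Morphisms glue along G-coverings. Spaces can be glued along open subspaces, and finitely many spaces can be glued along closed analytic domains.

## 3. Approximation of formal functions

We first treat a divisor defined by one global function. Deformation to the normal cone then reduces Theorem D to this case.

**Proposition 3.1.** *Assume that $k$ is non-trivially valued. Let $Z$ be a compact separated space, and let $\tau\in\mathcal O(Z)$ be a non-zero-divisor on every affinoid domain. Put*
$$Z_n=V(\tau^n),\qquad Z(\delta)=\{|\tau|\le\delta\}.$$
*Suppose there is a proper morphism $b:Z_1\to\mathbb D(r)$ whose coordinates extend to $Z_n$ for every $n$.*

*Then there are $c\ge0$ and $\delta>0$ with the following property. For every $n\geq1$ and every $a\in\mathcal O(Z_{n+c})$, the function $a|_{Z_n}$ extends to $Z(\delta)$.*

*Proof.* Let $T=\mathcal O(\mathbb D(r))$. Choose a finite affinoid cover $\{Z^\alpha\}$ of $Z$, and let $(C^\bullet,\partial)$ be the Čech complex of $\mathcal O_Z$. The quotient $\bar C^\bullet=C^\bullet/\tau C^\bullet$ is a complex of Banach $T$-modules. It computes $H^\bullet(Z_1,\mathcal O)$, so its cohomology is finite over $T$ by (F3).

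*Step 1: the obstructions form a finite module.* For $i\ge0$ set
$$\Lambda_i=\{z\in C^1:\tau^iz\in\partial C^0\},\qquad \Lambda=\bigcup_i\Lambda_i .$$
The $\Lambda_i$ form an increasing sequence of spaces of cocycles. Let $\bar\Lambda_i$ and $\bar\Lambda$ be the images in $\bar C^1$. Then $\bar\Lambda_0=\partial\bar C^0$.

The space $\bar\Lambda_i$ depends only on the complex $C^\bullet/\tau^{i+1}$. Indeed, if $\partial w\equiv\tau^iz \bmod \tau^{i+1}$, then $\partial w=\tau^iz'$ for some $z'\equiv z\bmod\tau$.

We claim that $\bar\Lambda_i$ is a $T$-submodule. Extend $b$ to a morphism $Z_{i+1}\to\mathbb D(r)$. For $p\in T$, lift $p(b)\in\mathcal O(Z_{i+1})$ to $\tilde p\in C^0$, so that $\partial\tilde p\in\tau^{i+1}C^1$. If $\partial w=\tau^iz$, then
$$\partial(\tilde pw)_{\alpha\beta}=\tilde p_\beta(\partial w)_{\alpha\beta}+(\partial\tilde p)_{\alpha\beta}w_\alpha\equiv\tau^i\tilde p_\beta z_{\alpha\beta}\pmod{\tau^{i+1}}.\tag{1}$$
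Thus $p\bar z\in\bar\Lambda_i$, as claimed.

The modules $\bar\Lambda_i/\bar\Lambda_0$ form an increasing chain in the noetherian module $H^1(\bar C^\bullet)$. Hence $\bar\Lambda=\bar\Lambda_c$ for some $c$. Choose $z_1,\dots,z_q\in\Lambda_c$ whose classes generate $\bar\Lambda/\bar\Lambda_0$, and choose $w_j\in C^0$ with $\partial w_j=\tau^cz_j$.

*Step 2: $\bar\Lambda$ is closed.* Since $H^1(\bar C^\bullet)$ is finite, $\partial$ extends to a bounded $T$-linear surjection
$$\bar C^0\oplus T^N\to\ker(\bar C^1\to\bar C^2).$$
It is a quotient map by Banach's open mapping theorem. The preimage of $\bar\Lambda$ is $\bar C^0\oplus Q$ for a submodule $Q\subset T^N$, and this is closed by (F5). So $\bar\Lambda$ is closed.

*Step 3: a bounded division.* Extend $b$ to $Z_{c+1}$, and lift it to tuples $b^\alpha$ of functions on $Z^\alpha$. By (F1), the inequalities $|b_i^\alpha|\le r_i$ hold on a neighbourhood of $Z^\alpha\cap Z_1$ in $Z^\alpha$. Replacing $Z$ by $Z(\varepsilon)$ for small $\varepsilon$, we may assume that they hold on all of $Z^\alpha$. This changes none of the complexes $C^\bullet/\tau^i$, and hence none of the $\bar\Lambda_i$. We restrict the $z_j$ and $w_j$ to the new $Z$.

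Let $B$ be the Banach space $C^0\oplus T^q$. Define a bounded $k$-linear map $\Phi:B\to C^0$ by
$$\Phi(u,p_1,\dots,p_q)_\alpha=\tau^cu_\alpha+\sum_jp_j(b^\alpha)\,w_{j,\alpha}.$$
By (1), we have $\partial\Phi=\tau^c\Psi$ for a linear map $\Psi:B\to\Lambda_c$, whose reduction modulo $\tau$ is
$$\bar\Psi(u,p)=\partial\bar u+\sum_jp_j\bar z_j .$$
Multiplication by $\tau$ on $C^1$ is injective with closed image, so division by $\tau$ is bounded on $\tau C^1$. Therefore $\Psi$ is bounded.

The map $\bar\Psi:B\to\bar\Lambda$ is a surjection of Banach spaces, so it is open. Consequently there is a constant $K\ge1$ such that every $z\in\Lambda$ can be written as
$$z=\Psi(x)+\tau z',\qquad \|x\|\le K\|z\|,\quad\|z'\|\le K\|z\|.\tag{2}$$
Here $\tau z'\in\Lambda$, so $z'\in\Lambda$ by the definition of $\Lambda$. Thus (2) can be iterated.

*Step 4: iteration.* Fix $0<\delta<\min(\varepsilon,1/K)$. Given $a\in\mathcal O(Z_{n+c})$, lift it to $\tilde a\in C^0$. Then $\partial\tilde a=\tau^{n+c}y_0$ with $y_0\in\Lambda$. By (2), we find $x_\nu\in B$ and $y_\nu\in\Lambda$ with
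$$y_\nu=\Psi(x_\nu)+\tau y_{\nu+1},\qquad \|x_\nu\|,\ \|y_{\nu+1}\|\le K^{\nu+1}\|y_0\|.$$
For every $N$ this gives
$$\tau^cy_0=\partial\Big(\sum_{\nu<N}\tau^\nu\Phi(x_\nu)\Big)+\tau^{c+N}y_N .$$
Restrict to $Z(\delta)$. Since $\delta K<1$, the sums converge to a cochain $w$ and the last term tends to zero. So $\partial w=\tau^cy_0$. Then $\tilde a-\tau^nw$ is a cocycle, that is, a function on $Z(\delta)$. It extends $a|_{Z_n}$. ∎

### Proof of Theorem D(1)

By (i), $Y$ is compact and good. By (F1) and (F2), we may shrink $X$ around $Y$ so that it is good and separated.

*Reduction to a non-trivially valued field.* Suppose that $k$ is trivially valued, and let $k_1=k((t))$ with $|t|=1/2$. The hypotheses are preserved by base change to $k_1$. The map $X_{k_1}\to X$ is topologically proper. Hence every neighbourhood of $Y_{k_1}$ contains $W_{k_1}$ for some compact analytic neighbourhood $W$ of $Y$.

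For an affinoid domain $V$, functions on $V_{k_1}$ are convergent series $\sum_{i\in\mathbb Z}a_it^i$ with $a_i\in\mathcal O(V)$. Taking the constant term is $\mathcal O(V)$-linear and commutes with restriction. It therefore turns an approximation of $a$ on $W_{k_1}$ into an approximation of the same order on $W$. So we may assume that $k$ is non-trivially valued.

*Reduction to the case where $s$ generates $I/I^2$.* Let $J=(s)+I^{e+1}$. By (ii), $I^e\subset J\subset I$. Iterating (ii) gives $J=(s)+I^N$ for all $N>e$. Taking $N=2e$ shows that $s$ generates $J/J^2$.

The ideals $I$ and $J$ define the same formal functions, and $b:V(J)\to\mathbb D(r)$ is proper by (F2). Assertion (1) for $J$ implies it for $I$. So we may assume $I=J$.

*Deformation to the normal cone.* By Nakayama's lemma and compactness, we can choose:

* finitely many affinoid domains $V^\alpha=\mathcal M(A_\alpha)$ whose interiors cover $Y$;
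* generators $s_j^\alpha$ of $I_\alpha=I(V^\alpha)$ with $s_j^\alpha\equiv s_j\bmod I^2$.

Consider the graded algebra
$$\mathcal R=\bigoplus_{n\in\mathbb Z}I^n\tau^{-n}\subset\mathcal O_X[\tau,\tau^{-1}],\qquad I^n=\mathcal O_X\text{ for }n\le0,$$
with $\deg\tau=-1$. Let $D\to X$ be its relative analytic spectrum, which is a separated space. Over $V^\alpha$ it is the analytification of the spectrum of
$$R_\alpha=A_\alpha[\tau,u_1^\alpha,\dots,u_m^\alpha],\qquad u_j^\alpha=s_j^\alpha/\tau .$$
Let $Z^\alpha\subset D|_{V^\alpha}$ be the affinoid domain $\{|\tau|\le1,\ |u_j^\alpha|\le1\text{ for all }j\}$, and let $Z=\bigcup Z^\alpha$. By flatness, $\tau$ is a non-zero-divisor on the affinoid domains of $Z$.

The subspace $\{\tau=0\}$ of $D$ is the normal cone of $Y$. The classes of the $s_j$ embed it as a closed subspace of $Y\times\mathbb A^m$, and $Z_1$ is its intersection with $Y\times\mathbb D^m(1)$. Hence
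$$(b,s/\tau):Z_1\to\mathbb D(r)\times\mathbb D^m(1)$$
is proper.

We have $I^n\subset\tau^n\mathcal R$ and $I^{n+1}\tau^{-1}\subset\tau^n\mathcal R$. So every formal function along $Y$, and each $s_j/\tau$, defines a function on every $Z_n$. Thus Proposition 3.1 applies. Let $\delta\le1$ be as in that proposition.

Given $a$ and $n$, choose $a_\alpha\in A_\alpha$ congruent to $a$ modulo $I^n$. The proposition gives $F\in\mathcal O(Z(\delta))$ such that
$$F-a_\alpha\in\tau^n\mathcal O(Z^\alpha(\delta))\quad\text{for all }\alpha.\tag{3}$$

*Taking the part of degree zero.* The algebra $\mathcal O(Z^\alpha(\delta))$ is the quotient of $A_\alpha\{\delta^{-1}\tau,u_1,\dots,u_m\}$ by an ideal generated by homogeneous polynomials, where $\deg u_j=1$. Discarding all monomials of non-zero degree is a bounded operator. It preserves this ideal, which is the closure of a homogeneous ideal of polynomials.

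We obtain a bounded operator $\pi$ on $\mathcal O(Z^\alpha(\delta))$. It is the unique continuous extension of the degree-zero projection $R_\alpha\to A_\alpha$. The same construction applies on $Z^\alpha(\delta)\cap Z^\beta(\delta)$, using the generators $\tau,u^\alpha,u^\beta$ over $\mathcal O(V^\alpha\cap V^\beta)$. By density, these operators commute with restriction. So $\pi F$ is a function on $Z(\delta)$.

We have $\pi(\tau^nR_\alpha)=I_\alpha^n$, and ideals are closed. Hence (3) gives
$$\pi F-a_\alpha\in I_\alpha^n\,\mathcal O(Z^\alpha(\delta)).$$

Finally, choose $\lambda\in k$ with $0<|\lambda|\le\delta$. The subspace $\{\tau=\lambda\}$ of $D$ is $X$. Its intersection with $Z$ is
$$W=\bigcup_\alpha\{x\in V^\alpha:|s_j^\alpha(x)|\le|\lambda|\text{ for all }j\}.$$
This is a compact analytic neighbourhood of $Y$, independent of $a$ and $n$. The function $a'=(\pi F)|_W$ is congruent to $a$ modulo $I^n$. ∎

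### Proof of Theorem D(2)

We may assume that $n>e$ and, as above, that $X$ is good and separated. Use (1) to approximate $b,s$ by $b',s'$ on $W$. Shrink $W$ so that
$$I^e\subset(s')\subset I\quad\text{and}\quad|b_i'|\le r_i\quad\text{on }W.$$
The first condition can be arranged by Nakayama's lemma, and the second by (F1). We obtain a morphism $g=(b',s'):W\to\mathbb D(r)\times\mathbb A^m$.

The restriction of $g$ to $Y$ is proper. By (F2), $Y$ lies in the relative interior of $g$, which is open. Since $W$ is compact, the domain $U=\{|s_j'|\le\varepsilon\text{ for all }j\}$ lies in this interior for small $\varepsilon$. Then $U\to\mathbb D(r)\times\mathbb D^m(\varepsilon)$ is boundaryless. Its source is compact and separated, so it is proper. ∎

## 4. Contractions are pushouts

Let $f:X\to X'$ be a contraction. The map $q:X\sqcup Y'\to X'$ is closed and surjective, with compact fibres. By (C1), $X'$ is therefore the topological pushout. It is Hausdorff if $X$ and $Y'$ are. The restriction of a contraction over an analytic domain of $X'$ is again a contraction.

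**Lemma 4.1.** *A subset $G\subset X'$ is an analytic domain if and only if $f^{-1}(G)$ and $G\cap Y'$ are analytic domains.*

*Proof.* Preimages of analytic domains are analytic domains. The converse can be checked near each point $x\in G$, and it is clear if $x\notin Y'$.

Let $x\in G\cap Y'$. By (F1), there is an analytic domain $W\subset X'$ such that $W\cap Y'$ and $G\cap Y'$ agree near $x$. The domains $f^{-1}(W)$ and $f^{-1}(G)$ then have the same trace on $Y$ near every point of $f^{-1}(x)$. By (F1) again, they agree on a neighbourhood of $f^{-1}(x)$ in $X$. Since $q$ is closed and surjective, $W$ and $G$ agree near $x$. ∎

**Proposition 4.2.** *A contraction is the pushout in the category of $k$-analytic spaces.*

*Proof.* Let $u:X\to S$ and $v:Y'\to S$ agree on $Y$. They induce a continuous map $w:X'\to S$. Any morphism $X'\to S$ compatible with $u$ and $v$ has $w$ as its underlying map.

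By Lemma 4.1, the preimages under $w$ of the affinoid domains of $S$ are analytic domains. By continuity, they G-cover $X'$. Since we are proving both existence and uniqueness, (F6) reduces us to the case where $S$ is affinoid.

Write $S=V(\mathfrak a)\subset\mathbb D(r)$. By (C2), each coordinate of $\mathbb D(r)$ determines a unique function $t_i$ on $X'$ compatible with $u$ and $v$. Since $q$ is surjective, $|t_i|\le r_i$. We get a unique compatible morphism $X'\to\mathbb D(r)$. The pullback of $\mathfrak a$ vanishes on $X$ and on $Y'$, hence on $X'$ by (C2). So the morphism factors through $S$. ∎

A **subdatum** is a pair of analytic domains $U\subset X$ and $V'\subset Y'$ with $U\cap Y=h^{-1}(V')$. We call it open, or compact, if both domains are.

**Lemma 4.3.** *Let $(U_j,V_j')$ be subdata that have contractions. Suppose that either*

* *they are all open, or*
* *they are compact and finite in number, and they lie in fixed Hausdorff open subspaces of $X$ and $Y'$.*

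*Then their union has a contraction.*

*Proof.* Let $f_j:U_j\to X_j'$ be the contractions, and put
$$X'_{jl}=f_j(U_j\cap U_l)\cup(V_j'\cap V_l')\subset X'_j.$$
By (C1), the preimages of this set are exactly $U_j\cap U_l$ and $V_j'\cap V_l'$. So it is an analytic domain by Lemma 4.1. It is open in the first case and closed in the second.

Both $X'_{jl}$ and $X'_{lj}$ are contractions of the intersection of the two subdata. Proposition 4.2 identifies them canonically. Applied to triple intersections, it also gives the cocycle condition.

By (F6), the $X_j'$ glue, and so do the morphisms from the $U_j$ and the $V'_j$. In the glued space, the preimages of $X_j'$ are $U_j$ and $V_j'$. All the defining properties of a contraction are G-local on the target, so they hold. ∎

## 5. Existence of contractions

**Lemma 5.1.** *Let $(U,Y,h)$ be a datum, with $Y'$ a closed subspace of an affinoid space $P$. Let $g:U\to P$ be a proper morphism with $g|_Y=h$ and with $g^{-1}(Y')=Y$ as sets. If $g$ is finite over $P\setminus Y'$, then the datum has an affinoid contraction.*

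*Proof.* The ring
$$A'=\mathcal O(U)\times_{\mathcal O(Y)}\mathcal O(Y')$$
is an $\mathcal O(P)$-subalgebra of $\mathcal O(U)\times\mathcal O(Y')$. By (F3) it is finite over $\mathcal O(P)$, and hence it is affinoid.

Put $U'=\mathcal M(A')$. By (F5), $g$ factors as $U\xrightarrow{f}U'\xrightarrow{p}P$ with $p$ finite. The morphism $f$ is proper by (F2). The projection $A'\to\mathcal O(Y')$ is surjective because $\mathcal O(P)\to\mathcal O(Y')$ is. So $Y'$ is a closed subspace of $U'$, and $f|_Y=h$.

The coherent sheaves $I'$ and $f_*I$ on the affinoid $U'$ have the same global sections, namely $H^0(U,I)$. This proves (C2).

By (F3), $p_*\mathcal O_{U'}=g_*\mathcal O_U\times_{h_*\mathcal O_Y}\mathcal O_{Y'}$. Over $P\setminus Y'$ this sheaf equals $g_*\mathcal O_U$, and $g$ is finite there. Hence $f$ is an isomorphism over $p^{-1}(P\setminus Y')$.

To obtain (C1), it remains to show that $p^{-1}(Y')=Y'$ as sets. By (C2), $\mathcal O_{U'}$ vanishes on the open complement of $f(U)\cup Y'$, so this complement is empty. If a point $f(x)$ lies in $p^{-1}(Y')$, then $x\in g^{-1}(Y')=Y$, and so $f(x)\in Y'$. ∎

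**Proposition 5.2.** *Suppose that $X$ is Hausdorff, and that $Y'$ is affinoid and satisfies (L) and one of (M), (N). Then $Y$ has a compact analytic neighbourhood $U$ such that $(U,Y,h)$ has a contraction.*

*Proof.* Embed $Y'$ as a closed subspace of $\mathbb D(r)$. By (L), the coordinates of the proper morphism $Y\to\mathbb D(r)$ extend to formal functions $b$. In each case we will choose $s$ satisfying hypothesis (ii) of Theorem D. That theorem then gives a proper morphism
$$g=(b',s'):U\to P=\mathbb D(r)\times\mathbb D^m(\varepsilon).$$

Regard $Y'$ as a subspace of $P_0=\mathbb D(r)\times\{0\}$. Then $g|_Y=h$, and $g^{-1}(P_0)=Y$ as sets. These properties persist when we decrease $\varepsilon$, and $U$ then runs through a basis of neighbourhoods of $Y$. By Lemma 5.1 and (F4), it suffices to arrange that the non-empty fibres of $g$ over $P\setminus P_0$ are zero-dimensional.

*Case (M).* Take the given $s$, and take $s'\equiv s\bmod I^{e+2}$. The coherent sheaf
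$$\mathcal G=\Omega_U\Big/\sum_j\mathcal O_U\,ds_j'$$
satisfies $I^e\mathcal G=I^{e+1}\mathcal G$. By Nakayama's lemma, $I^e\mathcal G=0$ after decreasing $\varepsilon$. So $\mathcal G$ and its quotient $\Omega_{U/P}$ vanish on $U\setminus Y$, and (F4) applies.

*Case (N).* Write $G_n=I^n/I^{n+1}$. Apply GAGA and Serre's theorems to $E\to Y$ over a finite affinoid cover of $Y$. For $n\gg0$, the direct image of $\mathcal O_E(n)$ is $G_n$ and its higher direct images vanish. Hence
$$H^i(Y,G_n)=H^i(E,\mathcal O_E(n))\qquad(n\gg0).$$
By (N) and Serre vanishing on $Y'\times\mathbb P^N$, the group $H^1(E,\mathcal O_E(n))$ is zero for $n\gg0$. Fix $n_0\geq1$ such that both statements hold for $n\ge n_0$.

Replace the sections in (N) by a common high power. We obtain $d\ge n_0$ and $\sigma_1,\dots,\sigma_m\in H^0(Y,G_d)$ that have no common zero on $E$ and define a finite morphism $E\to Y'\times\mathbb P^{m-1}$. Since $H^1(Y,G_n)=0$ for $n>d$, they extend to elements
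$$s_j\in\varprojlim_n H^0(I^d/I^n)\subset\widehat{\mathcal O}(Y).$$
The graded algebra $(\bigoplus G_n)/(\sigma)$ has empty Proj, so it vanishes in large degrees. Thus $I^e\subset(s)+I^{e+1}$ for large $e$. Apply Theorem D with $s'\equiv s\bmod I^{d+1}$.

Let $\widetilde U\to U$ be the blow-up of $I$. Its exceptional divisor is $E$. The $s_j'$ generate the invertible sheaf $I^d\mathcal O_{\widetilde U}$, since they restrict to the $\sigma_j$ on $E$ and have no common zero outside $E$. So they define a proper morphism
$$\tilde g=(g,[s']):\widetilde U\to P\times\mathbb P^{m-1}.$$

The fibres of $\tilde g$ over $P_0\times\mathbb P^{m-1}$ are supported on $E$, so they are empty or zero-dimensional. By (F4) and compactness, $\tilde g$ is finite after decreasing $\varepsilon$. Over $P\setminus P_0$ we have $\widetilde U=U$, and $\tilde g$ is $g$ followed by the graph of the natural map $P\setminus P_0\to\mathbb P^{m-1}$. Hence $g$ is finite over $P\setminus P_0$. ∎

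### Proof of Theorems A and B

The second paragraph of Theorem A was proved in Section 4.

*Sufficiency.* We first check that the conditions pass to Laurent subdomains of $V'$. This is clear for (M) and (N).

Condition (L) holds as soon as the coordinates $t$ of one closed immersion $V'\hookrightarrow\mathbb D(r)$ extend to formal functions $b$, because $p(b)$ then extends $p(t)$ for every $p\in\mathcal O(\mathbb D(r))$. A Laurent domain $\{|p_i|\le\alpha_i,\ |q_j|\ge\beta_j\}$ is embedded in a polydisc by $(t,p_i,1/q_j)$. These functions extend, since a formal function that is invertible modulo $I$ is invertible. So (L) also passes to Laurent subdomains.

Fix $y'\in Y'$. By (H), there is a Hausdorff open set $X_0\supset h^{-1}(y')$. Since $h$ is closed, there is a Hausdorff open set $Y'_0\ni y'$ with $h^{-1}(Y_0')\subset X_0$. Laurent neighbourhoods form a basis in an affinoid space. We can therefore find affinoid domains $V_1',\dots,V_n'\subset Y'_0$ that contain $y'$, satisfy the hypotheses, and whose union $V'$ is a neighbourhood of $y'$.

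By (F1), each $h^{-1}(V_j')$ is the trace of a compact analytic domain of $X_0$. Applying Proposition 5.2 inside that domain gives a compact subdatum $(U_j,V_j')$ that has a contraction. By Lemma 4.3, the union $(U,V')$ has a contraction $U'$.

By (F1), $U$ is a neighbourhood of $h^{-1}(y')$ in $X$. So the images in $U'$ of the compact sets $U\setminus\operatorname{int}_X(U)$ and $V'\setminus\operatorname{int}_{Y'}(V')$ do not contain $y'$. Removing these images from $U'$ gives a contraction of an *open* subdatum containing $y'$.

These open subdata, together with $(X\setminus Y,\emptyset)$, cover the datum. The last one is its own contraction. Lemma 4.3 now gives a contraction of $(X,Y,h)$. This proves Theorem B and the sufficiency in Theorem A.

*Necessity.* Let $f:X\to X'$ be a contraction. Since $X'$ is locally Hausdorff and $f$ is separated, (H) holds.

Let $U'\subset X'$ be an affinoid domain, and put $U=f^{-1}(U')$ and $V'=U'\cap Y'$. Such domains $V'$ G-cover $Y'$. Condition (L) holds because $\mathcal O(U')\to\mathcal O(V')$ is surjective.

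Let the $x_i$ generate $I'(U')$, and let the $t_j$ be the coordinates of a closed immersion of $U'$ into a polydisc. Let $s$ consist of the pullbacks of all the $x_i$ and $x_it_j$. On $U\setminus Y=U'\setminus Y'$ these functions generate the unit ideal. Their differentials generate $\Omega$ there, because
$$x_i\,dt_j=d(x_it_j)-t_j\,dx_i .$$
So the coherent sheaves $\mathcal O_U/(s)$ and $\Omega_U/(ds)$ are supported on $Y$. Since $U$ is compact, they are killed by a power of $I$. This gives (M). ∎

## 6. Applications

### Proof of Corollary C

**(b)** Let $V'$ be an affinoid domain satisfying (N). By (F3), $H^1(V,I^n/I^{n+1})=0$ for all $n\geq1$. So all the maps $\mathcal O(V_{n+1})\to\mathcal O(V_n)$ are surjective, and (L) holds. Apply Theorem B. This argument needs only (H) in place of the Hausdorff hypothesis.

**(a)** Condition (H) is necessary by Theorem A. Conversely, if $V'$ is affinoid then so is $V$, and the cohomology groups in (b) vanish. Generators of $I/I^2$ embed $E_V$ in $V\times\mathbb P^N$, which is finite over $V'\times\mathbb P^N$. So (N) holds, and the proof of (b) gives a contraction.

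The morphism $f$ is finite by (F4). Then $I'=f_*I$ implies $I'\mathcal O_X=I$, that is, $Y=X\times_{X'}Y'$.

**(c)** For $Y'=\mathcal M(k)$, condition (L) is trivial. Apply Theorem B.

**(d)** A contraction exists by (b). The remaining claims are G-local on $X'$ and are trivial away from $Y'$. So we may assume that $X'=\mathcal M(A')$, $Y'=\mathcal M(B')$, $Y=Y'\times\mathbb P^{m-1}$ and $I/I^2=\mathcal O(1)$.

The homogeneous coordinates $\sigma_j\in H^0(Y,I/I^2)$ extend to formal functions, because $H^1(Y,\mathcal O(n))=0$ for $n\ge1$. Apply Theorem D and shrink $X'$ around $Y'$. The $\sigma_j$ then lift to generators $s_j$ of $I$ on $X$.

For $n\ge1$ put $J_n=H^0(X,I^n)$. By (C2), these are ideals of $A'$, and $J_1$ is the ideal of $Y'$. Let $\mathfrak s=(s_1,\dots,s_m)\subset J_1$.

Consider the proper morphism
$$\phi=(f,[s]):X\to X'\times\mathbb P^{m-1}.$$
Its base change to $Y'$ is an isomorphism, since $X\times_{X'}Y'=Y$. Over $X'\setminus Y'$ it is a graph. By (F4) and Nakayama's lemma, $\phi$ is a closed immersion. So $X$ is projective over $A'$ by GAGA, and $I=\mathfrak s\mathcal O_X$ is very ample.

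By [EGA, 3.3.2], $J_{n+1}=\mathfrak sJ_n$ for $n\gg0$. In particular, for each $n$ we have $J_N\subset\mathfrak s^n$ when $N\gg0$.

On the other hand, $J_n/J_{n+1}$ embeds in $H^0(Y,\mathcal O(n))=B'[\sigma]_n$, and $\mathfrak s^n$ maps onto this module. Hence $J_n=\mathfrak s^n+J_{n+1}$. Iterating gives $J_n=\mathfrak s^n+J_N=\mathfrak s^n$.

It follows that $\operatorname{gr}_{\mathfrak s}A'=B'[\sigma_1,\dots,\sigma_m]$. Thus $Y'\hookrightarrow X'$ is a regular immersion of codimension $m$. Since $I$ is very ample, $X$ is the analytification of
$$\operatorname{Proj}\Big(A'\oplus\bigoplus_{n\ge1}J_n\Big)=\operatorname{Proj}\bigoplus_{n\ge0}\mathfrak s^n ,$$
which is the blow-up along $Y'$. ∎

### An example: condition (L) is a real obstruction

The following construction is of a type familiar from complex geometry. Let $C$ be a smooth projective curve of genus at least $2$, with canonical bundle $\omega$. Let $S=\operatorname{Spec}_C\bigoplus_{n\ge0}\omega^n$. A non-zero class
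$$\xi\in H^1(C,\omega)\subset H^1(S,\mathcal O_S)$$
defines a $\mathbb G_a$-torsor $X\to S$. Over the zero section this torsor is trivial, with total space $Y=C\times\mathbb A^1$. Analytify, and let $h:Y\to\mathbb A^1$ be the projection.

The conormal bundle of $Y$ is the pullback of $\omega$, so (H) and (N) hold. But for every non-empty affinoid domain $V'\subset\mathbb A^1$, the obstruction to extending the coordinate of $\mathbb A^1$ to $V_2$ is
$$\xi\otimes1\ne0\quad\text{in}\quad H^1(C,\omega)\otimes_k\mathcal O(V').$$
So (L) fails, and there is no contraction.

This datum is smooth over the datum $(S,C,C\to\mathcal M(k))$, which has a contraction by Corollary C(c). Hence the equivalence between flat data and flat spaces over the pushout, proved in [T2] for finite $h$, does not extend to proper $h$.
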